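\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Skeins on branes, by Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

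\begin{abstract}
Ekholm and Shende proved that the HOMFLYPT polynomial of a link counts holomorphic curves in the resolved conifold ending on the shifted conormal of the link. We give a shorter proof. Both kinds of boundary node are smoothed by one application of the inverse function theorem on a fixed domain. Ghost components are excluded by rescaling, the 4-chain is replaced by a plane bundle, and the conifold transition needs only ordinary Gromov compactness.
\end{abstract}
\maketitle

\section{Introduction}

The framed skein relations
\[
\langle K_+\rangle-\langle K_-\rangle=z\langle K_0\rangle,\qquad
a-a^{-1}=z\langle\bigcirc\rangle,\qquad
\langle\text{positive twist}\rangle=a\langle\text{no twist}\rangle
\]
reduce a framed oriented link $K\subset S^3$ to a multiple $H_K(a,z)$ of the empty link. Building on work of Witten \cite{Wi}, Ooguri and Vafa predicted that the coefficients of $H_K$ count holomorphic curves \cite{OV}. Ekholm and Shende proved this by recognizing the skein relations in the wall crossings of curves with Lagrangian boundary \cite{ES1}. This note keeps their strategy and replaces most of the analysis.

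\subsection{Curves in the resolved conifold}
On $T^*S^3$ write $\theta=p\,dq$, $\omega=d\theta$ and $r=|p|$. Let $K$ have components $K_1,\dots,K_m$ of lengths $\ell_j$. On a thin tube about $K_j$ take coordinates $(s,\xi)\in\R/\ell_j\Z\times D^2$, with $s$ arclength on $K_j$, and dual fibre coordinates $(P,\eta)$. The shifted conormal is
\[
L=\bigsqcup L_j,\qquad L_j=\{\xi=0,\ P=\epsilon\}\cong S^1\times\R^2 .
\]
Put $E=\epsilon\sum\ell_j$.

The resolved conifold $X=\mathcal O(-1)^{\oplus2}$ has a complex structure $I$, and $X\setminus\CP^1=T^*S^3\setminus S^3$. Give it the symplectic form $\omega_X=\omega+b\sigma$, with $b>0$ small. Here $\sigma$ is closed, dilation invariant at infinity, and pulled back from the area form of $\CP^1$ near $\CP^1$. Outside a small neighbourhood of $\CP^1$ we take $\sigma=0$ on the cones $\{P\ge-2|\eta|\}$ over the tubes, which have no second cohomology. Then $L$ is Lagrangian. By Moser's argument, this amounts to keeping the K\"ahler form and moving $L$ slightly, as in \cite[\S7.4]{ES1}.

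A \emph{curve} is a holomorphic map from a compact, possibly disconnected surface, nonconstant on each component, up to reparametrization. It is \emph{basic} if its boundary winds once around each $L_j$, and \emph{open} if every component has boundary. We call it \emph{simple} if its closed components miss the Lagrangian and the rest is injective off a null set.

Fix a collar $r_0\le r\le r_1$ separating $\CP^1$ from $L$. We use almost complex structures $J$ such that:
\begin{enumerate}
\item[(i)] $J$ is $\omega_X$-tame, equals $I$ near $\CP^1$, and is dilation invariant at infinity;
\item[(ii)] $J$ is $\omega$-tame on $r\ge r_0$ and cylindrical on the collar.
\end{enumerate}
Cylindrical means dilation invariant and preserving both the contact planes and the span of the radial and Reeb fields.

For a knot put $J^\flat=I$. For $m>1$, fix any $\omega$-tame $J_0$ on $T^*S^3$ that is dilation invariant at infinity, take $\epsilon$ small depending on $J_0$, and take $r_1\le\epsilon/4$. Let $J^\flat$ interpolate between $I$ on $r\le r_1$ and $J_0$ on $r\ge\epsilon/2$. We take $b$ so small that $\omega_X$ tames $J^\flat$.

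Call $J$ \emph{admissible} if it is joined to $J^\flat$ by a path satisfying (i) and (ii), on and near which all basic curves are simple. For a knot, every $J$ satisfying (i) and (ii) is admissible. For a link, so is every such $J$ that is $C^0$-close to $J_0$ on $r\ge\epsilon/2$. We prove both facts in Section \ref{ss:simple}. For links, admissibility takes the place of the hypothesis imposed in \cite[\S5.2]{ES1} to rule out multiple covers.

\subsection{The Ooguri--Vafa formula}
Section \ref{s:link} defines the degree $\deg u$, the linking number $\lk_Lu$, and the completed skein module $\widehat{\Sk}(L)$. Let $\Gamma$ be the class of the core circles of $L$.

\begin{theorem}[{\cite[Theorem 1.2]{ES1}}]\label{t:main}
For generic admissible $J$, the space $\M$ of open basic curves in $(X,L)$ is a transversely cut out oriented $0$-manifold, finite in each degree and Euler characteristic. Its curves are embedded, with interior disjoint from $L$. As an identity between the coefficients in $\widehat{\Sk}(L)$ of each power of $a$,
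\begin{equation}\label{e:main}
\sum_{u\in\M}\operatorname{sign}(u)\,a^{2\deg u}\,z^{-\chi(u)}\,a_L^{\lk_Lu}\,\langle\partial u\rangle=H_K(a,z)\cdot\Gamma .
\end{equation}
In particular the count does not depend on $J$.

Moreover, there are generic admissible $J_R$, stretched around $L$ along a neck of any length $R$, with the following property. In each degree and Euler characteristic, the boundaries of the $J_R$-curves converge in $C^1$ to the core circles as $R\to\infty$, and $\lk_Lu=0$ for large $R$.
\end{theorem}

As in \cite[\S6, \S7.4]{ES1}, compactness refers to a fixed class and topological type, and every component is required to have boundary. For a knot these curves are connected.

\subsection{Methods and earlier work}
The skein-valued count, and the plan of deducing \eqref{e:main} from an evident annulus in $T^*S^3$, are due to \cite{ES1}. Five steps are done differently here.

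\emph{Linking} is an Euler number. There is no auxiliary vector field, and hence there are no walls at which the framing changes.

\emph{Gluing} writes the map on the neck $xy=\lambda$ as $c+f(x)+g(y)$. The equation for $(f,g)$ is a small perturbation of the nodal one in a fixed H\"older space. No weights, pregluing or uniform right inverses are needed, and the shape of the boundary can be read off directly. Splitting a gluing equation in two is an idea from \cite[\S7.2]{DK} and \cite{HT}. Cauchy transforms on $xy=\lambda$ are used in \cite{Si2}; see also \cite{Sh}.

\emph{Signs} come from one residue computation. They are treated in \cite{ES1} through a cusp, and in detail by Parker \cite{Pa} through model families. Our comparison with a trivial bundle follows \cite{GZ}.

\emph{Ghosts} are excluded in \cite{ES1} by quoting \cite{ES2}; see also \cite{DW} and the work of Ionel and Zinger cited there. We give a direct rescaling proof in the manner of \cite{Wh}.

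\emph{The conifold transition} uses the degenerating quadric in place of symplectic field theory. For closed curves the comparison goes back to Li and Ruan \cite{LR}.

We use standard Fredholm theory and the local structure of holomorphic curves \cite{MS}, together with the following two facts.
\begin{itemize}
\item \emph{Monotonicity} \cite{Si1}. A curve through the centre of a small ball of radius $\rho$ has area at least $c\rho^2$ in that ball, with $c$ depending only on the local geometry. In particular, curves of bounded area stay in a compact set.
\item \emph{Gromov compactness} \cite{Ye,IS,Liu}. Let $J_n\to J$. Then $J_n$-curves of fixed type and bounded area, in a compact set and with totally real boundary condition, subconverge to a stable map. A boundary node of the limit is \emph{hyperbolic} if an arc collapses and \emph{elliptic} if a boundary circle collapses.
\end{itemize}
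SFT compactness enters only for the last assertion of the theorem, which is itself about stretching.

\section{Linking numbers as Euler numbers}\label{s:link}

Let $M$ be a symplectic $6$-manifold and $\Lambda=\bigsqcup\Lambda_i$ an oriented Lagrangian of Maslov class zero, with a skein variable $a_i$ for each piece. Our examples are $(X,L)$ and $(T^*S^3,S^3\sqcup L)$, with $a$ attached to $S^3$ and $a_L$ to $L$. A tame $J$ identifies the normal bundle of $\Lambda$ with $T\Lambda$.

\begin{definition}
Replace $\Lambda_i$ by its normal sphere bundle to get a manifold with boundary. A \emph{linking bundle} $\E_i$ is an oriented plane bundle on this manifold, identified on the boundary with the tangent bundle of the spheres, and trivialized along the other pieces of $\Lambda$.
\end{definition}

Call a curve $u$ \emph{clean} if its boundary is embedded and its interior misses $\Lambda$. A clean curve leaves $\Lambda$ in the direction $Jv$, where $v$ is tangent to $\partial u$. So along the boundary circles in $\Lambda_i$, the bundle $u^*\E_i=v^\perp$ is the normal bundle of $\partial u$ in $\Lambda_i$.

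Choose a framing of $\partial u$. Extend it on the circles in $\Lambda_i$, and the trivialization on the other circles, to a section of $u^*\E_i$. Let $\lk_iu$ be minus the signed number of zeros of this section, and put
\[
W(u)=\prod a_i^{\lk_iu}\cdot\langle\partial u\rangle\in\Sk(\Lambda).
\]
A positive twist of the framing adds one zero and multiplies $\langle\partial u\rangle$ by $a_i$. Hence \emph{$W(u)$ is independent of the framing and locally constant on clean curves.}

For $S^3$, take $\E=p^\perp$. Along the core of $L$ this is the normal bundle of $K$, so the framing of $K$ trivializes it on $L$. The resulting number $\lk_{S^3}$ is a homomorphism on $H_2(X\setminus\CP^1,L)=H_2(X,L)$, which we call $2\deg$. It is $\pm2$ on a fibre sphere, hence on $\CP^1$. Of the two small resolutions we take the one with $\deg\CP^1=1$. A basic class is determined by its degree, which lies in $\frac12\Z$.

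For $L$, let $C=\{\xi=0,\ P\ge\epsilon\}$. Extend the direction of $(P-\epsilon,\xi)$ from a neighbourhood of $L$ to a map $M\setminus L\to S^2$. We require it to equal the north pole $(1,0)$ exactly on $C$, and the south pole outside a thin neighbourhood of $C$. Let $\E_L$ be the pullback of $TS^2$. It is trivialized near $S^3$ and near $\CP^1$. Give the cores $\Gamma$ the constant framing. A clean curve with boundary close to $\Gamma$ and interior missing $C$ then has $\lk_L=0$.

\begin{remark}
The 4-chain of \cite[\S2]{ES1} lifts to the manifold with boundary above. Close it up with the spheres over the auxiliary 2-chain chosen there. Its boundary is then the pair of sections given by the vector field, which is an Euler cycle of the tangent bundle of the spheres. The dual bundle is therefore a linking bundle, and computes the same linking number.

Two linking bundles differ by a class in $H^2(M,\Lambda)$. So any other choice of $\E_L$ with degree zero on $\CP^1$ changes all weights by one common power of $a_L$, that is, by a reframing of $\Gamma$.
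\end{remark}

The modules $\Sk(S^3)$ and $\Sk(L)$ are free. Every link is a $\Z[a_i^{\pm1},z]$-combination of basis elements with unknots added \cite{Tu}. Substitute $a_i=e^{zt_i}$, which loses no information. Every link then has coordinates in $\Q[t_i][[z]]$. We write $\widehat{\Sk}$ for the $z$-adic completion, with $z$ inverted. In it, a term $z^{-\chi}W(u)$ is $O(z^{-\chi})$.

\section{Gluing on a fixed domain}\label{s:glue}

\subsection{Crossings}
Let $J_t$ be a path of structures. Suppose the space of pairs $(t,u)$ is transversely cut out, and let $\tau$ be an oriented local coordinate on this $1$-manifold. Near a point of $\Lambda$ choose charts to $(\C^3,\R^3)$, depending on $t$ and preserving the orientation of $\Lambda$, in which $J_t=i$ along $\R^3$. The Cauchy--Riemann equation reads
\begin{equation}\label{e:cr}
\bar\partial u=q_t(u)\,\overline{\partial u},\qquad q_t|_{\R^3}=0,
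\end{equation}
for a smooth matrix function $q_t$.

\begin{definition}
A \emph{crossing} is an immersed curve $u$ that is embedded and clean, apart from exactly one of the following.
\begin{itemize}
\item \emph{Hyperbolic:} boundary points $s_1\ne s_2$ have the same image and distinct tangent lines. Put $\ev=u(s_1)-u(s_2)$.
\item \emph{Elliptic:} an interior point $s=s_1+is_2$ maps to $\Lambda$, and the tangent line there meets $T\Lambda$ trivially. Put $\ev=\Im u(s)$.
\end{itemize}
We require that $(s_1,s_2,\tau)\mapsto\ev\in\R^3$ have nonzero Jacobian, and write $\Delta$ for its sign.
\end{definition}

A crossing is the normalization of a map $u^\bullet$ with one boundary node.

\begin{theorem}\label{t:glue}
The moduli spaces can be oriented so that the following holds at every crossing $u$.
\begin{enumerate}
\item[(a)] The curves near $u^\bullet$ with smooth domain form one arc $u_\lambda$, parametrized by the gluing parameter $\lambda$. They have Euler characteristic $\chi(u)-1$.
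\item[(b)] They are clean, and $W$ jumps by $-\Delta\,z\,W(u_\lambda)$ as $\tau$ increases through $u$.
\item[(c)] The arc is oriented by $\Delta\cdot\lambda\partial_\lambda$.
\end{enumerate}
\end{theorem}

The next three subsections prove the three parts.

\subsection{The split equation}
Stabilize the domain by an even number of interior marked points, constrained to local transversals. Nearby domains arise by varying the conformal structure $j$ of the nodal curve away from the node, and replacing the node by
\[
A_\lambda=\{xy=\lambda,\ |x|,|y|\le1\}.
\]
In the hyperbolic case, $x$ and $y$ lie in upper half-discs and $\lambda<0$. In the elliptic case $\lambda>0$, and $A_\lambda$ is the double of the neck under $(x,y)\mapsto(\bar y,\bar x)$. There we extend maps and the equation by conjugation. The extended coefficient $q_t(u)$ is still Lipschitz, because it vanishes on the fixed circle.

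Let $h$ be a $C^{1,1/2}$ map of the nodal curve, close to $u^\bullet$ and satisfying the boundary and marked point conditions. On the two branches write $h=c+f(x)$ and $h=c+g(y)$, with $c\in\R^3$ and $f(0)=g(0)=0$. In the elliptic case $g(y)=\overline{f(\bar y)}$. Let $\gamma$ be a radial cutoff, equal to $1$ on $|x|\le\frac12$ and to $0$ near $|x|=1$. Define $h_\lambda=h$ off the neck, and
\[
h_\lambda=c+\gamma(y)f(x)+\gamma(x)g(y)\quad\text{on }A_\lambda .
\]
Put $\delta=|\lambda|^{1/2}$. Let $\beta$ be a fixed smooth function of $|x|/\delta$ that vanishes for $|x|\le\delta/2$ and satisfies $\beta(x)+\beta(y)=1$ on $A_\lambda$. On the $x$-disc we impose
\begin{equation}\label{e:split}
f_{\bar x}+\gamma_{\bar x}\,g(\lambda/x)=\beta(x)\,q_t(h_\lambda)\,\overline{\partial_xh_\lambda}.
\end{equation}
On the $y$-disc we impose the symmetric equation, and elsewhere the Cauchy--Riemann equation. Call this system $\F_\lambda(h,j,t)=0$. Its source and target, of classes $C^{1,1/2}$ and $C^{1/2}$, do not depend on $\lambda$. Let $\F_0$ be the Cauchy--Riemann operator of the nodal curve.

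Multiply the two disc equations by $\gamma(y)d\bar x$ and $\gamma(x)d\bar y$ and add. The result is \eqref{e:cr} for $h_\lambda$, so solutions give curves. The next lemma gives the converse.

\begin{lemma}\label{l:laurent}
Let $v$ be a map on $A_\lambda$ with $\bar\partial v=\gamma(y)F(x)\,d\bar x+\gamma(x)G(y)\,d\bar y$. There is a unique $(c,f,g)$ for which $h_\lambda=v$ and the left sides of the two disc equations are $F$ and $G$. For $0<\alpha<1$, the $C^{1,\alpha}$ norms of $f$ and $g$ on discs of radius $\frac13$ are bounded, uniformly in $\lambda$, in terms of $\sup|v|$ and the $C^\alpha$ norms of $F$ and $G$.
\end{lemma}

\begin{proof}
Solve $f_{\bar x}=F$ and $g_{\bar y}=G$ by Cauchy transforms, respecting the real structure. Then $v-f-g$ is holomorphic where $|x|,|y|\le\frac12$. Its Laurent series splits uniquely into a constant, a series in $x$ and a series in $y$, which we add to $c$, $f$ and $g$. On the rest of the $x$-disc we must put $f=v-c-\gamma(x)g(\lambda/x)$, and this satisfies the required equation. The same applies to $g$. The bounds are the Schauder and Cauchy estimates.
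\end{proof}

The lemma also shows that a linear Cauchy--Riemann operator on the glued surface has the same kernel and cokernel as its split version.

\begin{lemma}\label{l:small}
On a fixed neighbourhood of $u^\bullet$, the map $\F_\lambda-\F_0$ and its derivative are $O(\delta^{1/2})$.
\end{lemma}

\begin{proof}
The term $\gamma_{\bar x}\,g(\lambda/x)$ is $O(\delta^2)$, so consider the right side of \eqref{e:split}. Where $|x|\approx\rho\ge\delta/2$ we have $h_\lambda=c+f+e$, with $e=\gamma(x)g(\lambda/x)$, and
\[
e=O(\delta^2/\rho),\qquad de=O(\delta^2/\rho^2),\qquad q_t(h_\lambda)=O(\rho).
\]
The last bound holds because $q_t(c)=0$. The $C^{1/2}$ seminorms on this annulus obey the same bounds, multiplied by $\rho^{-1/2}$.

For $\rho\ge2\delta$ we have $\beta=1$. The right sides for $\lambda$ and for $0$ then differ by $O(\delta^2/\rho)$, with seminorm $O(\delta^2/\rho^{3/2})$. On $|x|\le3\delta$, each of them is $O(\delta)$, with seminorm $O(\delta^{1/2})$. So the difference has $C^{1/2}$ norm $O(\delta^{1/2})$. The derivatives of $q_t$ in $t$ and along $\R^3$ also vanish on $\R^3$, so the same bounds hold for the derivative in $(c,f,g,t)$.
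\end{proof}

The condition that $\ev$ have nonzero Jacobian says exactly that $d\F_0$ is invertible at $u^\bullet$. By the inverse function theorem, $\F_\lambda$ has a unique zero in a fixed small ball for each small $\lambda$. This zero is nondegenerate and tends to $u^\bullet$ as $\lambda\to0$. It defines $u_\lambda$, and nondegeneracy makes $\lambda$ a local coordinate on the moduli space.

To finish (a), let $v_n$ be curves with smooth domain converging to $u^\bullet$. On a long cylinder of small energy, holomorphic maps decay at every exponential rate less than $1$ \cite[Lemma 4.7.3]{MS}. The proof uses only the isoperimetric inequality, so it applies to the doubled neck. Thus, for suitable $c_n\in\R^3$ and $\rho=|x|\ge\delta/2$,
\[
|v_n-c_n|+\rho|dv_n|+\rho^2|d^2v_n|=O(\rho^{4/5}).
\]
Hence $F_n=\beta\,q_{t_n}(v_n)\overline{\partial_xv_n}$ is $O(\rho^{3/5})$, with gradient $O(\rho^{-2/5})$. So $F_n$ is bounded in $C^{3/5}$, and likewise $G_n$.

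Lemma \ref{l:laurent} now produces zeros of $\F_{\lambda_n}$ that glue to $v_n$ and are bounded in $C^{1,3/5}$. They are precompact in $C^{1,1/2}$, and their only possible limit is $u^\bullet$. They therefore eventually lie in the ball of uniqueness, and $v_n=u_{\lambda_n}$.

\subsection{The boundary and its weight}
Near the node, $u_\lambda$ is the restriction to $xy=\lambda$ of the map $c+f(x)+g(y)$, which is $C^1$-close to an affine embedding. Away from the node, $u_\lambda$ and the curves on either side of the crossing are $C^1$-close to $u$, so there we give them the same framing and section. Near the node, $\E$ is the plane orthogonal to the imaginary part of the map. There we use the projection of the basis vector $e_3$ as both framing and section.

In the hyperbolic case, change coordinates so that $f'(0)=e_1$ and $g'(0)=e_2$ at $\lambda=0$. Since $f$ and $g$ are real on the real axis, we have, up to a small relative error,
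\[
\Im u_\lambda\approx(\Im x)\,e_1+(\Im y)\,e_2 .
\]
So $u_\lambda$ is clean, and the section has no zero near the node on any of the three curves. The boundary of $u_\lambda$ is the image of the real hyperbola, which is the oriented smoothing. The crossing sign of the neighbouring curves is that of $\det(e_1,e_2,\ev)$, while $\Delta$ is the sign of $\det(e_1,-e_2,\partial_\tau\ev)$. The jump is therefore $-\Delta(\langle K_+\rangle-\langle K_-\rangle)=-\Delta z\langle K_0\rangle$, times the common power of $a$.

In the elliptic case, arrange that $f'(0)=(e_1-ie_2)/2$. For $x=x_1+ix_2$ we have
\[
\Im u_\lambda=\Im f(x)-\Im f(\lambda/\bar x)\approx\tfrac12\bigl(1-\lambda/|x|^2\bigr)(x_2,-x_1,0).
\]
Again $u_\lambda$ is clean and the section has no zero. The new boundary circle is a small unknot with zero framing.

On the neighbouring curves, the imaginary part is close to $(x_2/2,-x_1/2,\kappa)$, where $\partial_\tau\kappa$ has sign $\Delta$. Its direction covers one pole of $S^2$, with degree $\operatorname{sign}\kappa$. The projection of $e_3$ has index $1$ at both poles, so the local weight is $a^{-\operatorname{sign}\kappa}$. The jump is $-\Delta(a-a^{-1})=-\Delta z\langle\bigcirc\rangle$. This proves (b).

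\subsection{Orientations}
Consider a rank $4$ complex bundle with a trivialized totally real boundary condition. The determinant line of a Cauchy--Riemann operator on it is canonically oriented, as follows. For the trivial pair $(\C^4,\R^4)$, the operator $\bar\partial$ commutes with the complex structure of $\R^4=\C^2$, so its kernel and cokernel are complex. Any other pair becomes trivial after we allow interior zeros and poles, which changes the determinant by complex vector spaces. The result depends only on the boundary trivialization \cite[\S8.1]{FOOO}, \cite{WW}.

Trivialize $T\Lambda$ and apply this to $V=u^*TM\oplus\mathcal K^2$. Here $\mathcal K$ is the canonical bundle of the domain, and the real part of $\mathcal K^2$ is trivialized by squares. Since $H^0(\mathcal K^2)$ is the cotangent space to the moduli of domains, this orients the moduli of curves. Each marked point adds a simple pole and a constraint, and hence a universal sign; this is why we took an even number.

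On the necks, trivialize $\mathcal K^2$ by $(dx/x)^2$ in the hyperbolic case and by $-(dx/x)^2$ in the elliptic case. These are positive on the boundary. So $V$ extends over $\lambda=0$, and by Lemmas \ref{l:laurent} and \ref{l:small} so does its determinant line.

At $\lambda=0$ we have sections over the normalization, with double poles in the last summand, that are killed by a matching map $(\ev,\ev_4)$ to $\R^4$. This map is the difference of two values, or the imaginary part of one. For the trivial pair, both the family of operators and the matching map are linear over the complex structure of $\R^4$. Hence the limiting orientation is the one induced by those of the normalization and of $\R^4$.

The polar parts $(A/x^2+B/x)\,dx^2$ form an oriented space $\Pi$ of real dimension $4$. Take residues against $x\partial_x$ and $\partial_x$. This shows that a matched differential, viewed as a covector, has value $A$ on $\lambda\partial_\lambda$ and value $B$ on the displacement of the point. We claim that its values on $\partial_{s_1},\partial_{s_2},\lambda\partial_\lambda$, followed by $\ev_4$, are positive coordinates on $\Pi$ in both cases.

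In the elliptic case these coordinates are $(2\Re B,-2\Im B,\Re A,-\Im A)$, which are positive for the complex orientation.

In the hyperbolic case they are $(B_1,B_2,A_1,A_1-A_2)$, which have the same orientation as $(A_1,B_1,A_2,B_2)$. A double boundary pole is the limit, as $\kappa\downarrow0$, of a simple interior pole:
\[
\frac{w}{x-i\kappa}+\frac{\bar w}{x+i\kappa}=\frac{2x\Re w-2\kappa\Im w}{x^2+\kappa^2}.
\]
So each pair $(A_i,B_i)$ is oriented like $(-\Im w,\Re w)$, which is positive. This proves the claim.

The two cases now present the same oriented linear algebra. In it, $\ev_4$ cancels the last coordinate of $\Pi$, the map $\ev$ cancels $(s_1,s_2,\tau)$, and $\lambda\partial_\lambda$ remains. So the arc is oriented by $\pm\Delta\cdot\lambda\partial_\lambda$. The sign comes from reordering factors and depends at most on $\chi(u)$. Multiplying the orientations by a suitable function of $\chi$ makes it $+$. This proves (c).\qed

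\begin{remark}
Passing to the cotangent space of the moduli of domains conjugates complex orientations. This accords with Parker's result that the anti-holomorphic convention makes the signs uniform \cite{Pa}.
\end{remark}

\section{Ghosts and multiple covers}

\subsection{Ghosts}
Near a point of $\Lambda$ we double curves by conjugation in a chart as in \eqref{e:cr}. A boundary point then gives one branch, and an interior point on $\Lambda$ gives two.

\begin{lemma}\label{l:ghost}
Let $J_n\to J$, and let $J_n$-curves $u_n$ converge to a stable map. Suppose that its nonconstant part, doubled if $p\in\Lambda$, has at $p$ either one immersed branch or two immersed branches with distinct tangents. Then no component of the limit is constant at $p$.
\end{lemma}

\begin{proof}
Double throughout if $p\in\Lambda$. Let $k\le2$ be the number of branches, and take their tangents as coordinate axes. Let $g$ be the genus of the part of $u_n$ near $p$. A ghost is attached at no more than two points, so stability forces $g>0$. Among all counterexamples, in all targets, choose one with $g$ least and then $k$ least.

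Call $(c,\rho)$ \emph{good} for $u_n$ if, near $p$, the curve consists of $k$ graphs and a remainder as follows. The graphs have slope at most $\frac1{10}$ over the parts of the axes through $c$ at distance at least $\rho$ from $c$. The remainder lies in the ball $B(c,2\rho)$. If $p\in\Lambda$ we require $c$ to be real.

For fixed $n$, the good radii have a positive infimum. Indeed $u_n$ has finite fibres, so the preimage of a tiny ball is planar. By Gromov convergence, this infimum tends to $0$ as $n\to\infty$. Choose good pairs $(c_n,\rho_n)$ with $\rho_n$ less than twice the infimum.

Centre the chart at $c_n$. If $p\notin\Lambda$, also correct it by a linear map tending to the identity, so that $J_n(c_n)=i$. Each graph $\phi_n(w)$ then satisfies $\bar\partial\phi_n=O(|w|)$. By Stokes' theorem, the coefficient
\[
A_n(\rho)=\frac1{2\pi i}\oint_{|w|=\rho}\frac{\phi_n\,dw}{w^2}
\]
satisfies $A_n(\rho)-A_n(2\rho_n)=O(\rho)$. Let $n\to\infty$ and then $\rho\to0$. As the limiting branch is tangent to its axis, we get $A_n(2\rho_n)\to0$.

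Now dilate by $1/\rho_n$. The graphs subconverge on $|w|>1$ to holomorphic functions $\phi$ with bounded derivative and no linear term. So each $\phi$ is bounded.

Interpolate from $\phi_n$ to $\phi$ on $3\le|w|\le4$, and close up along the graphs of the functions $\phi$. This gives surfaces of genus $g$ and degree $k$ in $\CP^3$. They are holomorphic for structures tending to the standard one. If we doubled, this statement refers to their halves, with boundary on $\mathbb{RP}^3$.

Their Gromov limit passes through $k$ distinct points at infinity. Its nonconstant part is therefore a line, two distinct lines, or a smooth conic, covered once. None of these carries genus, so $g$ is the sum of the genera concentrated at the ghost points. Each such point is again a counterexample. By minimality there is just one, $c'$, and it has $k$ branches. It is real if we doubled.

So the limit consists of $k$ lines through $c'$ parallel to the axes, and convergence is smooth away from $c'$. Then $(c_n+\rho_nc',\rho_n/4)$ is good for large $n$, contrary to the choice of $\rho_n$.
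\end{proof}

\subsection{Basic curves are simple}\label{ss:simple}
On $T^*S^3$ put $\Omega=\omega$. On $X$ put $\Omega=d(\varphi(r)\theta/r)$, where $\varphi$ is nondecreasing, zero below the collar, and equal to $r$ above it. If $J$ satisfies (ii), or is tame on $T^*S^3$, then $\Omega$ is nonnegative on complex lines and positive near $\Lambda$. A basic curve has $\Omega$-area $E$. A closed curve has $\Omega$-area zero, so it misses $\Lambda$.

Let $u$ be an open basic curve. Its image in $M\setminus\Lambda$ is a union of irreducible proper curves $Y$, with multiplicities $m_Y$. Each $Y$ is a locally finite cycle in $M\setminus\Lambda$, so it has a class in $H_2(M,\Lambda)$. Let $n_j(Y)\in\Z$ be the winding number of its boundary around $L_j$. The next lemma is a version of \cite[Lemma 5.3]{ES1}.

\begin{lemma}\label{l:pieces}
If a $1$-form $\mu$ is closed on $\Lambda$, then $\int_Yd\mu=\int_{\partial Y}\mu$. The curve $u$ is simple if all $n_j(Y)\ge0$, and this always holds when $m=1$.
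\end{lemma}

\begin{proof}
Near $\Lambda$, write $\mu$ as a closed form plus a form vanishing at the points of $\Lambda$. Cut off the second summand within distance $\rho$ of $\Lambda$. The formula holds for the resulting forms, which are closed near $\Lambda$. Their differentials stay bounded as $\rho\to0$, so dominated convergence gives the formula for $\mu$.

It follows that $\sum_Ym_Yn_j(Y)=1$ for each $j$, and that $\epsilon\sum_j\ell_jn_j(Y)=\int_Y\Omega>0$. If no $n_j(Y)$ is negative, then every $m_Y$ equals $1$. For $m=1$, the inequality gives $n_1(Y)>0$.
\end{proof}

\begin{lemma}\label{l:links}
Let $J_0$ range over a compact family. If $\epsilon$ is small and $J$ is $C^0$-close to $J_0$ on $r\ge\epsilon/2$, then basic curves in $X$ and in $T^*S^3$ are simple.
\end{lemma}

\begin{proof}
Let $\varrho(\xi)\ge0$ be a bump function on the $j$-th tube. Choose a form $\mu$ that agrees with $-\varrho\,dP\circ J_0$ at the points of $S^3$. We can take it to be the pullback of a form supported in the tube, plus the differential of a fibrewise linear function. Then $\mu$ is closed on $L$, since $L$ projects to a curve. Its period is zero on the other components, and on $L_j$ it is a constant $c_j>0$, because $-dP(J_0\partial_s)=\omega(\partial_s,J_0\partial_s)$.

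The form $dP\wedge\mu$ is nonnegative on $J_0$-lines at points of $S^3$. So on $J$-lines we have $dP\wedge\mu\ge-C_0\kappa\,\omega$ wherever $r\le\kappa$ and $|J-J_0|\le\kappa$. For small $\epsilon$, monotonicity confines curves of $\Omega$-area $E$ to $r\le\kappa$.

Let $\psi$ increase from $0$ to $1$ on $[\frac23,1]$. The form $\psi(P/\epsilon)\mu$ is supported in $r\ge\epsilon/2$, and
\[
c_j\,n_j(Y)=\int_Yd\bigl(\psi(P/\epsilon)\mu\bigr)\ge-C_1(\kappa/\epsilon+1)E=-C_1(\kappa+\epsilon)\textstyle\sum\ell_i .
\]
The constants depend only on $J_0$ and $K$. For small $\kappa$ and $\epsilon$ this gives $n_j(Y)>-1$, so Lemma \ref{l:pieces} applies.
\end{proof}

Two structures $J,J'$ tamed by a common form are joined by a canonical \emph{segment}, obtained by scaling $A=(J+J')^{-1}(J-J')$ to zero; compare \cite[Appendix A]{MNW}. Any form $\omega'$ taming both ends tames the segment, because $\omega'((1-tA)v,J'(1+tA)v)$ is concave in $t$. The segment also preserves the other conditions in (i) and (ii), and closeness to $J'$. Taking $J'=J^\flat$ proves the claims about admissibility made in the introduction.

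\section{Invariance of the skein-valued count}

We perturb $J$ on a large compact set. In $X$ we keep it fixed on the collar and near $\CP^1$. Every open component meets the perturbation region. So does every closed curve other than the covers of $\CP^1$, and $\CP^1$ is already transversely cut out.

Call $J$ \emph{regular} if its open basic curves are transversely cut out, embedded, clean, and disjoint from all closed curves.

\begin{lemma}\label{l:generic}
Suppose that basic curves are simple. Then generic $J$ is regular. Along a generic path, the open basic curves form a $1$-manifold and miss the closed curves, and each is either a crossing or is embedded and clean.
\end{lemma}

\begin{proof}
This is the usual argument \cite[\S3.4]{MS}, \cite{OZ}. The universal moduli space of simple curves is smooth, and evaluation of holomorphic $1$-jets at distinct points is a submersion on it. Indeed, a cokernel element vanishes near the injective points where $J$ may vary. By unique continuation it is supported at the marked points. It then vanishes, because local solutions of the linearized equation realize all holomorphic $1$-jets. The same holds for the union of an open curve and a somewhere injective closed one.

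All indices are zero. A boundary double point, or an interior point on $\Lambda$, has codimension $1$. Each of the following has codimension at least $2$: two such events; one such event with degenerate tangents; any other double point; a critical point; a meeting with a closed curve. Now apply the Sard--Smale theorem.
\end{proof}

For regular $J$ and a basic class, let $Z_\chi(J)$ be the sum of $\operatorname{sign}(u)W(u)$ over the open curves of Euler characteristic $\chi$ in that class. Put $Z(J)=\sum_\chi z^{-\chi}Z_\chi(J)$. The number of components is bounded. So $\chi$ is bounded above, and each value allows finitely many topological types.

\begin{theorem}[compare {\cite[Theorem 6.3]{ES1}}]\label{t:inv}
The sums $Z_\chi(J)$ are finite. Let regular structures $J,J'$ be joined by a path on and near which basic curves are simple. Then $Z(J)=Z(J')$. Modulo $z^{N+1}$, regularity is needed only for curves with $\chi\ge-N$.
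\end{theorem}

\begin{proof}
Make the path generic, and consider a Gromov limit of open curves. Its nonconstant closed components miss both $\Lambda$ and its open part. Since every connected piece of the limit meets $\Lambda$, there are no such components. By Lemmas \ref{l:generic} and \ref{l:ghost} there are no ghosts either. So the limit has smooth domain, or is $u^\bullet$ for a crossing $u$. For a fixed regular $J$, this proves finiteness.

Along the path, cut off the arcs of Theorem \ref{t:glue}(a). The curves of Euler characteristic $\chi$ then form a compact oriented $1$-manifold, on which $W$ is locally constant away from finitely many crossings. Let $B_\chi$ be the sum of $\Delta\,W(u_\lambda)$ over these crossings.

The signed sum of $W$ over the boundary equals the sum of its jumps. By Theorem \ref{t:glue}(b) and (c), this says
\[
Z_\chi(J')-Z_\chi(J)-B_{\chi+1}=-zB_\chi .
\]
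Multiply by $z^{-\chi}$ and sum over $\chi\ge-N$. The terms in $B$ telescope, and the truncated counts differ by $-z^{N+1}B_{-N}$.
\end{proof}

The proof applies to any $(M,\Lambda)$ with linking bundles, in any class whose curves are simple and stay in a compact set.

\section{The conifold transition}

For $\kappa\ge0$ let $X_\kappa=\{\sum w_i^2=\kappa\}\subset\C^4$. The formula
\[
(q,p)=\bigl(\Re w/|\Re w|,\ -|\Re w|\,\Im w\bigr)
\]
identifies $X_\kappa$ symplectically with $T^*S^3$ for $\kappa>0$, and takes $X_\kappa\cap\R^4$ to $S^3$. It also identifies $X_0\setminus0=X\setminus\CP^1$ with $T^*S^3\setminus S^3$. Off $S^3$, the complex structures $I_\kappa$ of the quadrics converge smoothly to $I$, which is cylindrical.

Perturb $J^\flat$ near $L$ to a regular structure $J$. Choose $\omega$-tame structures $J_\kappa$ on $T^*S^3$ that equal $I_\kappa$ on $r\le r_0$ and $J$ on $r\ge r_1$. Off $S^3$, take them to depend smoothly on $\kappa\ge0$, with value $J$ at $\kappa=0$.

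\begin{proposition}\label{p:conifold}
Given $N$, there are finitely many open basic $J$-curves with $\chi\ge-N$, in all degrees together. For small $\kappa$, their small deformations are exactly the basic $J_\kappa$-curves in $(T^*S^3,S^3\sqcup L)$ with $\chi\ge-N$.
\end{proposition}

\begin{proof}
Near $X_0$ there is one almost complex structure on $\C^4$ that is standard near $0$ and restricts to $J_\kappa$ on each $X_\kappa$: use $i$ on the normal lines. The boundary conditions lie in two totally real submanifolds, namely $\R^4$ and the union over real $\kappa$ of the copies of $L$.

Take $\kappa_n\to0$ and open basic $J_{\kappa_n}$-curves $u_n$ with $\chi\ge-N$. They have area $E$ and lie in a compact set, so they subconverge in $\C^4$ to a stable map into $X_0$. Since $X_0\cap\R^4=\{0\}$, no nonconstant component has boundary on $\R^4$. By exactness, none is closed.

The nonconstant components lift to $X$, because a meromorphic map from a curve to $\CP^1$ is holomorphic. The lift is an open basic $J$-curve. By regularity it is embedded and clean, and it misses $\CP^1$. So the limit avoids $0$, and the $u_n$ stay away from $S^3$. By Lemma \ref{l:ghost}, they converge smoothly.

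The limit is transversely cut out. Taking all $\kappa_n=0$ therefore gives finiteness, and the implicit function theorem gives the bijection.
\end{proof}

The bijection preserves signs and weights in $\Sk(L)$. The deformed curves have no boundary on $S^3$, so by definition their weight in $\Sk(S^3)$ is $a^{2\deg u}$.

\section{The enumerative formula}

\subsection{The count in $T^*S^3$}
Let $J_*$ be a tame structure, dilation invariant at infinity, for which $P+is$ and $\eta+i\xi$ are holomorphic near $K\subset T^*S^3$. The following computation is from \cite[\S8.2]{ES1}.

\begin{lemma}\label{l:annuli}
For small $\epsilon$, the only basic $J_*$-curve is the union of the annuli $\{\xi=\eta=0,\ 0\le P\le\epsilon\}$. It is transversely cut out and has weight $\langle K\rangle\otimes\Gamma$.
\end{lemma}

\begin{proof}
By monotonicity, a curve of area $E$ stays near $K$. There $\eta+i\xi$ takes each boundary circle into $\R^2$ or $i\R^2$, so it is locally constant by Stokes' theorem. Next, $P+is$ maps the curve to the annuli $0\le P\le\epsilon$ with degree one, so it is an isomorphism. Each component meets both Lagrangians, so $\xi=\eta=0$.

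The normal operator is $\bar\partial$ with boundary conditions $\R^2$ and $i\R^2$. It has index zero, and no kernel by the same argument. Finally, the chosen framings extend over the annuli without zeros.
\end{proof}

For a knot, dilating $J_*$ removes the restriction on $\epsilon$. We may still reverse all orientations at once, which amounts to a choice of spin structure on $L$. We make the annuli count positively.

\subsection{Proof of the formula}
The assertions of Theorem \ref{t:main} about $\M$ follow from Lemma \ref{l:generic} and Theorem \ref{t:inv}. So does the independence from admissible $J$ of the count $Z^d\in\widehat{\Sk}(L)$ in degree $d$. We compute it with the structure $J$ of Proposition \ref{p:conifold}.

Join $J_\kappa$ to $J_*$ by a segment if $m=1$, and by two segments through $J_0$ if $m>1$. Basic curves are simple along this path, by Lemmas \ref{l:pieces} and \ref{l:links}. Proposition \ref{p:conifold}, Theorem \ref{t:inv} and Lemma \ref{l:annuli} now give
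\[
\sum_da^{2d}Z^d=H_K(a,z)\cdot\Gamma
\]
modulo every power of $z$, where $a=e^{zt}$.

It remains to separate the degrees. Let $D_d$ be $Z^d$ minus the coefficient of $a^{2d}$ on the right. Expanding in $t$ gives $\sum_dd^{\,i}D_d=0$ for all $i\ge0$. Modulo any power of $z$, only finitely many $D_d$ are nonzero. So they all vanish, by Vandermonde's determinant. This proves \eqref{e:main}.

\subsection{Stretching around $L$}
Choose a smooth convex radial function $k(\eta)$ with nondegenerate minimum $k(0)=0$, equal to $|\eta|-1$ for large $|\eta|$. For $\delta\in[\epsilon/2,\epsilon)$ and a small fixed $\rho$, give $L$ the metric
\[
g=(\delta+k)^2ds^2+\rho^2|d\eta|^2 .
\]
The function $|\eta|^2$ is convex along geodesics. It follows that the only closed geodesics cover the cores. They are nondegenerate, and the cores have lengths $\delta\ell_j$.

View a neighbourhood of $L$ as part of $T^*L$, with momenta $(P-\epsilon,-\xi)$. As in \cite[\S7.2.2]{ES1}, we stretch along the boundary of a capped disc bundle
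\[
U=\Bigl\{\frac{(P-\epsilon)^2}{(\delta+k)^2}+\frac{|\xi|^2}{\rho^2}+f(|\eta|/T)\le1\Bigr\}.
\]
Here $f=0$ on $[0,\frac12]$, $f'>0$ afterwards, and $f(1)>1$. The fibre radial field plus a small multiple of the cotangent lift of $f\,\eta\partial_\eta$ is a Liouville field, tangent to $L$ and transverse to $\partial U$. Note that $Q=P+2k$ is at least $\epsilon-\delta+k$ on $U$.

Choose $J_0$ compatible with $\omega$ and preserving the symplectic subbundle $\ker dQ\cap\ker ds$ on the slabs $0\le Q\le1$. Then $dQ\wedge ds\ge0$ on complex lines there. Let $J_R$ equal $J_0$ outside small neighbourhoods of $U$ and $\CP^1$, and have a cylindrical neck of length $R$ along $\partial U$.

On $U\cap\{|\eta|\le T/2\}$, let $J_R$ send vertical vectors to their $g$-dual horizontal vectors, multiplied by $T$ and by a positive function of the fibre norm. Near $\partial U$ this function is the reciprocal of the norm. After dilating $p$ by $1/T$, the part $|\eta|\ge T/4$ of $U$ converges as $T\to\infty$, and we choose $J_R$ to converge there too. Finally, perturb $J_R$ slightly outside $U$ to make it regular.

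We fix $T$ first, then $\delta$, then the neighbourhood of $\CP^1$ containing the collar, and then $b$. None of these choices depends on $R$, on the degree, or on $\chi$.

\smallskip\noindent\emph{Step 1: $J_R$ is admissible.}
This needs proof only for links. Let $\psi$ increase from $0$ to $1$ on $[\frac14(\epsilon-\delta),\frac12(\epsilon-\delta)]$, and let $\varrho(\xi)$ be a bump function on the $j$-th tube, equal to $1$ near $U$. The form $d(\psi(Q)\varrho\,ds)$ vanishes near $U$ and near $\CP^1$. On complex lines it is at least $\psi\,d\varrho\wedge ds\ge-C_2\,\omega$, where $C_2$ depends only on $J_0$ and $\varrho$.

So $\ell_jn_j(Y)\ge-C_2E>-\ell_j$ for small $\epsilon$, whatever the structure is near $U$. This persists under small perturbations. By Lemma \ref{l:pieces}, basic curves are simple along the segment from $J_R$ to the admissible structure that equals $J_0$ near $U$.

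\smallskip\noindent\emph{Step 2: curves avoid the cap.}
Dilate by $1/T$. The region $|\eta|\ge T/4$, including the neck over it, then has geometry bounded independently of $T$, $\delta$ and $R$. A curve has area $O(1/T)$ there, both outside the neck and, by Stokes' theorem, in each unit segment of it. For large $T$, monotonicity therefore keeps curves out of $|\eta|\ge T/2$.

\smallskip\noindent\emph{Step 3: an energy estimate.}
On $U\setminus L$, away from the cap, let $\alpha$ be the canonical form of $T^*L$ divided by the fibre norm. Then $d\alpha\ge0$ on complex lines, with equality only on the span of the radial and Reeb fields. A curve leaves $L$ in the direction dual to minus its boundary tangent. So, as in \cite{CL}, Stokes' theorem gives
\begin{equation}\label{e:length}
\int_{u\cap\partial U}\alpha\ \ge\ \int_{u\cap U}d\alpha+\operatorname{length}(\partial u),
\qquad \operatorname{length}(\partial u)\ge\delta\sum\ell_j .
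\end{equation}
The left side is the $\omega$-area of $u$ in $U$. Put $e=(\epsilon-\delta)\sum\ell_j$. Then both $\int_{u\cap U}d\alpha$ and the $\Omega$-area outside $U$ are at most $e$.

\smallskip\noindent\emph{Step 4: curves miss $C$ in the neck and outside it.}
On each level of the neck, $\int\alpha\le E$ and $\int ds=-\sum\ell_j$. So the integral of $dt\wedge(\alpha+\delta\,ds)$ over a unit segment of the neck is at most $e$, where $t$ is the neck coordinate.

On complex lines, this form is $(1+\delta\,ds(\mathrm{Reeb}))\,dt\wedge\alpha$ plus a cross term involving the contact planes. By Cauchy--Schwarz and Step 3, the cross term integrates to $O(\sqrt e)$. The coefficient $1+\delta\,ds(\mathrm{Reeb})$ is nonnegative, and it is at least $1$ near $C$. Hence the area near $C$ is $O(\sqrt e)$ in each unit segment, and also outside $U$. The constants are uniform in $\delta$ and $R$. For $\delta$ close to $\epsilon$, monotonicity proves the claim.

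\smallskip\noindent\emph{Step 5: the limit.}
Require also that $e<\delta\min\ell_j$. Fix the degree and $\chi$, and let $R\to\infty$. By SFT compactness \cite[\S10, \S11.3]{BEHWZ}, the curves subconverge to a building. Its bottom level lies in $T^*L$ and has positive ends on closed geodesics of total length at most $E$. These ends wind once in total around each $L_j$. By the bound on $e$, each $T^*L_j$ has exactly one end, and it is simple.

Inequality \eqref{e:length}, applied to this level, now forces $\int d\alpha=0$. So the level consists of the half-cylinders $\{\xi=\eta=0,\ P\le\epsilon\}$. By Lemma \ref{l:ghost}, whose proof is local, convergence is smooth up to the boundary.

Thus $\partial u$ converges in $C^1$ to the cores. For large $R$, the interior of $u$ also misses $C$ below the neck. Together with Step 4, this gives $\lk_Lu=0$, and completes the proof of Theorem \ref{t:main}.\qed

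\begin{thebibliography}{BEHWZ}
\bibitem[BEHWZ]{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem[CL]{CL} K. Cieliebak, J. Latschev, \emph{The role of string topology in symplectic field theory}, CRM Proc. Lecture Notes 49 (2009).
\bibitem[DK]{DK} S. Donaldson, P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford, 1990.
\bibitem[DW]{DW} A. Doan, T. Walpuski, \emph{Counting embedded curves in symplectic 6-manifolds}, arXiv:1910.12338.
\bibitem[ES1]{ES1} T. Ekholm, V. Shende, \emph{Skeins on branes}, arXiv:1901.08027.
\bibitem[ES2]{ES2} T. Ekholm, V. Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.
\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian intersection Floer theory}, AMS/IP, 2009.
\bibitem[GZ]{GZ} P. Georgieva, A. Zinger, \emph{Real Gromov--Witten theory in all genera and real enumerative geometry: construction}, Ann. of Math. 188 (2018).
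\bibitem[HT]{HT} M. Hutchings, C. Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders II}, J. Symplectic Geom. 7 (2009).
\bibitem[IS]{IS} S. Ivashkovich, V. Shevchishin, \emph{Gromov compactness theorem for $J$-complex curves with boundary}, Int. Math. Res. Not. (2000).
\bibitem[Liu]{Liu} C.-C. M. Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^1$-equivariant pair}, arXiv:math/0210257.
\bibitem[LR]{LR} A.-M. Li, Y. Ruan, \emph{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).
\bibitem[MNW]{MNW} P. Massot, K. Niederkr\"uger, C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. 192 (2013).
\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.
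\bibitem[OV]{OV} H. Ooguri, C. Vafa, \emph{Knot invariants and topological strings}, Nuclear Phys. B 577 (2000).
\bibitem[OZ]{OZ} Y.-G. Oh, K. Zhu, \emph{Embedding property of $J$-holomorphic curves in Calabi--Yau manifolds for generic $J$}, Asian J. Math. 13 (2009).
\bibitem[Pa]{Pa} B. Parker, \emph{Orientations for skein-valued curve counting}, arXiv:2610.41233.
\bibitem[Sh]{Sh} V. Shevchishin, \emph{Pseudoholomorphic curves and the symplectic isotopy problem}, arXiv:math/0010262.
\bibitem[Si1]{Si1} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Birkh\"auser, 1994.
\bibitem[Si2]{Si2} J.-C. Sikorav, \emph{The gluing construction for normally generic $J$-holomorphic curves}, arXiv:math/0102004.
\bibitem[Tu]{Tu} V. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, J. Soviet Math. 52 (1990).
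\bibitem[Wh]{Wh} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).
\bibitem[Wi]{Wi} E. Witten, \emph{Chern--Simons gauge theory as a string theory}, in: The Floer memorial volume, Birkh\"auser, 1995.
\bibitem[WW]{WW} K. Wehrheim, C. Woodward, \emph{Orientations for pseudoholomorphic quilts}, arXiv:1503.07803.
\bibitem[Ye]{Ye} R. Ye, \emph{Gromov's compactness theorem for pseudo holomorphic curves}, Trans. Amer. Math. Soc. 342 (1994).
\end{thebibliography}
\end{document}
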